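\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fW}{\mathfrak W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cond}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{The length of equivariant Hopf branches\\ via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hooton, Balanov and Rachinskii proved that a symmetric differential system with a non-zero crossing number and a linearly bounded nonlinearity has a connected branch of periodic orbits whose amplitudes cover a prescribed interval. Their proof rests on the $S^1$-equivariant degree and on a formula for computing it. We give a short proof that uses only the ordinary degree in finite dimensions. One complex Fourier coordinate is frozen at a real value, which makes the system square, and this value is moved from zero to infinity. As in the original theorem, eigenvalues may be multiple or resonant and the nonlinearity is merely continuous. The admissible bound on the nonlinearity is enlarged by a factor of $\sqrt\pi$.
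\end{abstract}

\section{Introduction}

The theorem of Alexander and Yorke \cite{AY}, an analogue for periodic orbits of the global alternative of Rabinowitz \cite{Rab}, produces a large connected set of orbits from a Hopf bifurcation point. It does not say whether this set is large in amplitude, in period or in the parameter. Linear bounds on the nonlinearity can settle this question; see \cite{KR} for their use in control systems. Hooton, Balanov and Rachinskii \cite[Theorem 3.3]{HBR} proved a general result of this kind for systems $\dot x=A(\alpha)x+f(\alpha,x)$ with a finite symmetry group. Roughly, if the net number of eigenvalues crossing the imaginary axis is non-zero, and $f$ obeys an explicit linear bound for amplitudes between $r$ and $R$, then one connected branch of symmetric periodic orbits attains all these amplitudes.

The topological difficulty is that periodic solutions come in circles, because of time shifts. For a simple eigenvalue the critical mode supplies a phase, and the ordinary degree suffices \cite{KK}. With multiple or resonant eigenvalues, any chosen mode may vanish somewhere on the branch. Heavier tools have then been used: framed bordism \cite{AY}, the Fuller index \cite{CMY}, obstruction theory \cite{Ize} and the $S^1$-equivariant degree \cite{DGJM,IMV,AED}. The proof in \cite{HBR} uses the last of these, together with the computational formula \cite[Theorem 4.23]{AED}. The recent paper \cite{Gh} shortens such computations, but still takes the equivariant degree as given.

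Our aim is to prove the whole theorem of \cite{HBR} with the Brouwer degree. The idea is to allow the chosen mode to vanish. We truncate the Fourier series and freeze one complex coordinate $z$ at a real value $c\ge0$. The parameter and the frequency replace the two lost unknowns, so the system is square. If there were no branch, the solutions attached to the equilibrium could be isolated in a bounded set. The degree there would vanish for large $c$, and hence for all $c>0$. For small $c$, however, the solutions near the equilibrium contribute a non-zero crossing number. The others contribute what they do at $c=0$, and this is zero because the subspace $z=0$ is invariant under time shifts.

Several ingredients are known. Lemmas \ref{apriori} and \ref{crossing} are versions of steps in \cite{HBR} (see also \cite{HBKR}), and the final separation argument is the usual one \cite{Rab}. Lemma \ref{vanish} belongs with the degree formulas for circle actions in \cite{Nir,IMV}. Its proof below combines the reduction to semifree actions used in \cite{IMV} with a perturbation modelled on Gromes's proof of Borsuk's theorem \cite{Gro}. Sections on which a coordinate is real and positive serve in \cite{IV} to compute equivariant degrees. Passing to the highest relevant harmonic and reducing a loop of matrices to its determinant are also familiar devices. The contribution of this paper is the direct argument of Lemma \ref{slice} and the reduction to it by formula \eqref{field}. No result of \cite{HBR} or of equivariant degree theory is assumed.

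Section \ref{prelim} lists the facts about the degree that we need and fixes notation. The theorem is stated in Section \ref{main} and proved in Section \ref{proof}. Two examples follow in Section \ref{examples}. The Appendix contains a point-set argument needed only when $r=0$ or $R=\infty$.

\section{Preliminaries}\label{prelim}

\subsection{Brouwer degree}

Let $X$ and $Y$ be oriented real vector spaces of the same finite dimension, let $O\subset X$ be open, and let $g:O\to Y$ be continuous with compact zero set. The integer $\deg(g,O)$ has the following standard properties (see \cite{Dei,Dold}).

\cond{(A1) (Additivity)} If all zeros of $g$ lie in disjoint open sets $O_1,\dots,O_j\subset O$, then $\deg(g,O)=\sum_i\deg(g,O_i)$. A map without zeros has degree zero.

\cond{(A2) (Homotopy)} Let $\mathcal O$ be relatively open in $[a,b]\times X$, with sections $O_t$. If $g:\mathcal O\to Y$ is continuous with compact zero set, then $\deg(g(t,\cdot),O_t)$ does not depend on $t$.

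\cond{(A3) (Normalization)} A root of a complex polynomial contributes its multiplicity. Composition with a reflection changes the sign of the degree. If $B$ is an open ball about the origin of another space, then $\deg(g\times\Id,O\times B)=\deg(g,O)$.

\cond{(A4) (Composition)} If $X=\R^n\times\C^q$ and $p(x,\zeta)=(x,\zeta_1^{l_1},\dots,\zeta_q^{l_q})$ with integers $l_j\ge1$, then $\deg(g\circ p,p^{-1}(O))=l_1\cdots l_q\deg(g,O)$.

\cond{(A5) (Winding number)} Let $\D\subset\R^2$ be the interior of a closed topological disk. If $d:\oD\to\C$ is continuous and has no zeros on $\partial\D$, then $\deg(d,\D)$ is the winding number of $d$ along $\partial\D$.

\smallskip
We also use that the determinant induces an isomorphism $\pi_1(GL_n(\C))\cong\mathbb Z$. Thus a continuous map $\partial\D\to GL_n(\C)$ whose determinant has winding number zero extends to a continuous map $\oD\to GL_n(\C)$.

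\subsection{Spatio-temporal symmetries}

Let a finite group $\Gamma$ act orthogonally on a finite-dimensional Euclidean space $V$. Fix a subgroup $H\le\Gamma$ and a homomorphism $\varphi:H\to\R/\mathbb Z$, with graph $H^\varphi$. Let $C$ be the space of continuous $2\pi$-periodic functions $u:\R\to V$ with the norm $\|u\|=\max|u(t)|$. The functions with \emph{symmetry at least $H^\varphi$} form the closed subspace
\[
\fW=\{u\in C:\ h\,u(t+2\pi\varphi(h))=u(t)\ \text{ for all } h\in H,\ t\in\R\}.
\]
Write $u_l=\frac1{2\pi}\int_0^{2\pi}u(t)e^{-ilt}\,dt$. A function $u\in C$ belongs to $\fW$ exactly when, for every $l\ge0$, the coefficient $u_l$ belongs to
\[
V_l=\{v\in V\otimes\C:\ e^{2\pi il\varphi(h)}hv=v\ \text{ for all } h\in H\}.
\]
The sign of the shift in $\fW$ is chosen to match these spaces; writing it with a minus, as in \cite{HBR}, relabels $\varphi$ as $-\varphi$. The space $V_0$ is the complexification of the space $V^H$ of $H$-fixed vectors.

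The circle $S^1$ acts isometrically on $\fW$ by $u\mapsto u(\cdot+\theta)$, which multiplies $u_l$ by $e^{il\theta}$. The fixed points of this action are the constant functions. The circle always acts trivially on parameters.

\section{Main result}\label{main}

Consider the system
\begin{equation}\label{system}
\dot x=A(\alpha)x+f(\alpha,x),\qquad x\in V,\quad \alpha\in I=[\alpha_-,\alpha_+],
\end{equation}
where $A(\alpha)$ is linear, and both $A(\alpha)$ and $f(\alpha,\cdot)$ commute with $\Gamma$. The substitution $x(t)=u(\beta t)$ turns its solutions of period $2\pi/\beta$, not necessarily minimal, into solutions of
\begin{equation}\label{periodic}
\beta\dot u=A(\alpha)u+f(\alpha,u),\qquad u\in C.
\end{equation}
We write $\lambda=(\alpha,\beta)$ and call $\|u\|$ the amplitude of the solution $(\lambda,u)$.

\begin{definition}\label{branch}
A \emph{branch joining the spheres of radii $r$ and $R$} is a compact connected subset of $I\times(0,\infty)\times C$ that consists of non-constant solutions of \eqref{periodic} and contains solutions of amplitudes $r$ and $R$.
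\end{definition}

For $l\ge0$ put
\[
\Delta_l(\lambda)=\bigl(il\beta\,\Id-A(\alpha)\bigr)\big|_{V_l},\qquad d_l(\lambda)={\det}_{\C}\,\Delta_l(\lambda),
\]
and define
\begin{equation}\label{M}
\Lambda(\alpha,\tau,\beta)={\det}_{\C}\bigl((\tau+i\beta)\Id-A(\alpha)\bigr)\big|_{V_1},\qquad
M(\lambda)=\Big(\sum_{l=0}^\infty|\Delta_l(\lambda)^{-1}|^2\Big)^{1/2}.
\end{equation}
Here $|\cdot|$ is the operator norm. If $V_l=\{0\}$, then $d_l=1$ and the $l$-th term of the series is zero. Let $\R_+=[0,\infty)$. For a set $\cP\subset I\times\R_+\times\R_+$ of points $(\alpha,\tau,\beta)$, let $\cP_\pm$ and $\cP_0$ be its intersections with the planes $\alpha=\alpha_\pm$ and $\tau=0$. The hypotheses are as follows.

\cond{(P0)} The maps $A$ and $f$ are continuous.

\cond{(P1)} The operator $A(\alpha)|_{V^H}$ is invertible for each $\alpha\in I$.

\cond{(P2)} There is a set $\cP\subset I\times\R_+\times\R_+$ with these properties:

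(i) it is homeomorphic to a closed three-dimensional ball;

(ii) $\Lambda$ has no zeros on its lateral boundary $\Sigma=\overline{\partial\cP\setminus(\cP_+\cup\cP_-\cup\cP_0)}$;

(iii) the numbers $\mathfrak t_\pm$ of roots $\tau+i\beta$ of $\Lambda$ in $\cP_\pm$, with multiplicity, are different.

\cond{(P3)} There is an open planar set $\D\subset I\times\R_+$ with these properties:

(i) its closure is a closed topological disk;

(ii) the zeros of $d_1$ in $\oD$ correspond, under $(\alpha,\beta)\mapsto(\alpha,0,\beta)$, exactly to the zeros of $\Lambda$ in $\cP_0$;

(iii) no $d_l$ with $l\ge1$ vanishes on $\partial\D$.

\cond{(P4)} For some $0\le r<R\le\infty$ and some function $N:I\to\R_+$,
\[
|f(\alpha,x)|\le N(\alpha)\max\{r,|x|\}\qquad\text{whenever } \alpha\in I,\ |x|\le R.
\]

\cond{(P5)} At every $\lambda\in\partial\D$ one has $N(\alpha)<1/(\sqrt2\,M(\lambda))$; in particular, $M(\lambda)<\infty$.

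\begin{remark}\label{hyp}
These are the hypotheses of \cite{HBR}, where $V_l$, $\Lambda$ and $M$ are denoted by ${}^l\widetilde V^{H^\varphi}$, $\Lambda_1^{H^\varphi}$ and $M^{H^\varphi}$. Two points need comment. First, our (P5) is weaker, since \cite{HBR} has $\sqrt{2\pi}$ in place of $\sqrt2$. Second, the closure in (P2)(ii) makes explicit that no root lies on an edge of the lateral boundary. It is not written in \cite{HBR}, but it is needed there to define the degrees on the three faces in the proof of Corollary 4.5. Example 2 shows that the theorem is false if such roots are allowed.
\end{remark}

\begin{theorem}\label{thm}
Assume {\rm(P0)--(P5)}. Then $\oD\times\fW$ contains a connected set of solutions of \eqref{periodic} whose amplitudes fill the interval $(r,R)$. Its closure $\cB$ consists of solutions, contains one of amplitude $r$, and contains no constant solution other than $u=0$. If $R<\infty$, then $\cB$ is compact and contains a solution of amplitude $R$.

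In particular, for $0<r<R<\infty$ the set $\cB$ is a branch joining the spheres of radii $r$ and $R$, with symmetry at least $H^\varphi$.
\end{theorem}

\begin{remark}
The statement includes the limiting cases described in \cite[Remark 3.4]{HBR}. For $r=0$, the points of $\cB$ of amplitude zero are necessarily equilibria. They are limits of non-constant solutions, that is, Hopf bifurcation points. For $R=\infty$ the amplitudes are unbounded. The periods are bounded in all cases, because $\beta$ is bounded away from zero on $\oD$ (Subsection \ref{reform}).
\end{remark}

The proof in \cite{HBR} evaluates the $S^1$-degree of a compact vector field by deforming the field, in several stages, to a model map whose degree is computed in \cite{AED}. Here Lemmas \ref{vanish} and \ref{slice} replace both the construction of that degree and its computation, and the single formula \eqref{field} replaces the deformations.

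\section{Proof of Theorem \ref{thm}}\label{proof}

\subsection{Reformulation in Fourier coefficients}\label{reform}

Replacing $\D$ by the interior of $\oD$ preserves its closure and can only shrink its boundary. So we assume that $\partial\D$ is the boundary circle of the disk $\oD$. By (P2)(iii), $V_1\ne\{0\}$, and $V_l=V_1$ whenever $l\equiv1$ modulo the order of $H$. At $\beta=0$ the series in \eqref{M} therefore has infinitely many equal positive terms. By (P5), this cannot happen on $\partial\D$. Hence $\beta\ge\beta_-$ on $\oD$ for some $\beta_->0$.

Put $L(\lambda)u=\beta\dot u-A(\alpha)u$ and $F(\alpha,u)(t)=f(\alpha,u(t))$. The map $F:I\times\fW\to\fW$ is continuous and commutes with time shifts. A point of $\oD\times\fW$ solves \eqref{periodic} if and only if
\begin{equation}\label{fourier}
\Delta_l(\lambda)u_l=F(\alpha,u)_l\qquad\text{for all } l\ge0.
\end{equation}
Let $P_m$ truncate Fourier series to $|l|\le m$, and consider also the equations
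\begin{equation}\label{galerkin}
L(\lambda)u=P_mF(\alpha,u).
\end{equation}
Take any bounded set of solutions in $\oD\times\fW$ of \eqref{periodic}, or of \eqref{galerkin} with varying $m$. By Bessel's inequality and $\beta\ge\beta_-$, the derivatives $\dot u$ are bounded in $L^2$. So the set is relatively compact, by the Arzel\`a--Ascoli theorem. Passing to the limit in \eqref{fourier} shows that the solution set of \eqref{periodic} is closed and contains every limit of solutions of \eqref{galerkin} with $m\to\infty$.

\subsection{Auxiliary lemmas}

The first lemma excludes both solutions over $\partial\D$ and constant solutions.

\begin{lemma}\label{apriori}
Let $\lambda\in\oD$ and $u,v\in\fW$ satisfy $\|v\|\le N(\alpha)\|u\|$ and $|\Delta_l(\lambda)u_l|\le|v_l|$ for all $l\ge0$. If $\lambda\in\partial\D$ or $u$ is constant, then $u=0$.
\end{lemma}

\begin{proof}
For constant $u$ the inequalities do not involve $\beta$, and we may change $\beta$ so that $\lambda\in\partial\D$. For $\lambda\in\partial\D$, the Cauchy--Schwarz inequality and Parseval's identity give
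\[
\|u\|\le\sum_{l\in\mathbb Z}|u_l|\le\sum_{l\in\mathbb Z}|\Delta_{|l|}(\lambda)^{-1}|\,|v_l|
\le\sqrt2\,M(\lambda)\|v\|\le\sqrt2\,M(\lambda)N(\alpha)\|u\|.
\]
By (P5), $u=0$.
\end{proof}

By (P3)(iii), the integers $\mathfrak n_l=\deg(d_l,\D)$ are defined for $l\ge1$.

\begin{lemma}\label{crossing}
One has $\mathfrak n_1=\mathfrak t_--\mathfrak t_+\ne0$.
\end{lemma}

\begin{proof}
The set $\cP\setminus\Sigma$ is relatively open in $\Pi=I\times\R_+\times\R$. Indeed, let $B$ be an open ball centered in $\cP$ and disjoint from $\Sigma$. The convex set $B\cap\operatorname{int}\Pi$ misses $\partial\cP$. It meets $\cP$, because $\cP$ is the closure of its interior by (P2)(i). Hence it lies in $\cP$, and so does $B\cap\Pi$.

Let $a(s)$ be the point of $I$ nearest to $s\in\R$. For $t\ge0$ define
\[
\gamma_t:\R^2\to\Pi,\qquad \gamma_t(s,\beta)=\bigl(a(s),\ t+|s-a(s)|,\ \beta\bigr).
\]
Thus $\gamma_0$ parametrizes the three faces of $\Pi$, and $\gamma_t$ pushes them in the $\tau$-direction. Consider the maps $\Lambda\circ\gamma_t$ on $O_t=\gamma_t^{-1}(\cP\setminus\Sigma)$. By (P2)(ii), their zeros $(t,s,\beta)$ form a compact set. Since $O_t$ is empty for large $t$, (A2) gives $\deg(\Lambda\circ\gamma_0,O_0)=0$.

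By (P3), the zeros of $\Lambda\circ\gamma_0$ in $O_0$ with $s\in I$ are those of $d_1$ in $\D$. They satisfy $\alpha_-<s<\alpha_+$ and contribute $\mathfrak n_1$. By (A3), the zeros with $s>\alpha_+$ contribute $\mathfrak t_+$. Those with $s<\alpha_-$, where $\tau=\alpha_--s$, contribute $-\mathfrak t_-$. Hence $\mathfrak n_1+\mathfrak t_+-\mathfrak t_-=0$.
\end{proof}

\subsection{Computation of the degree on slices}

In this subsection all vector spaces are real and finite-dimensional. From now on, ``invariant'' and ``equivariant'' refer to linear actions of $S^1$.

\begin{lemma}\label{vanish}
Let $S^1$ act linearly on spaces $X$ and $Y$ of equal dimension. Let $O\subset X$ be open and invariant, and let $g:O\to Y$ be continuous and equivariant. If the zero set of $g$ is compact and contains no fixed point of the action, then $\deg(g,O)=0$.
\end{lemma}

\begin{proof}
Write $X=\R^n\times\C^q$, where $e^{i\theta}$ fixes $\R^n$ and multiplies the coordinate $\zeta_j$ by $e^{il_j\theta}$, with $l_j\ge1$. Replacing $g$ by the map $g\circ p$ of (A4), we may assume that all $l_j=1$. Shrink $O$ to a small invariant neighborhood of the zero set. Then $\overline O$ is compact and contains no point with $\zeta=0$, and $g$ is continuous on $\overline O$ and non-zero on $\partial O$. Uniformly small perturbations now preserve the degree. Approximating $g$ by a polynomial map and averaging over $S^1$, we may assume that $g$ is smooth.

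For $\xi=|\xi|e^{i\theta}\in\C$ and $y\in Y$ put $\xi*y=|\xi|\,(e^{i\theta}\cdot y)$, where the dot is the action on $Y$. This is a Lipschitz function of $\xi$, being positively homogeneous of degree one and smooth away from $0$. Define locally Lipschitz equivariant maps
\[
g_0=g,\qquad g_j=g_{j-1}-\zeta_j*y_j\quad(j=1,\dots,q),
\]
where $y_j\in Y$ is chosen outside the image of
\[
g_{j-1}/\zeta_j:\ O\cap\{\zeta_j\in(0,\infty)\}\to Y.
\]
This map is locally Lipschitz and its domain has dimension $\dim Y-1$. So its image has measure zero, and $y_j$ can be arbitrarily small.

By construction, $g_j$ has no zero with $\zeta_j\in(0,\infty)$. By equivariance, it has none with $\zeta_j\ne0$. Where $\zeta_j=0$, it equals $g_{j-1}$. By induction, every zero of $g_j$ satisfies $\zeta_1=\dots=\zeta_j=0$. Thus $g_q$ is a small perturbation of $g$ with no zeros in $O$.
\end{proof}

The next lemma is the core of the proof.

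\begin{lemma}\label{slice}
Let $S^1$ act linearly on $W=\C\oplus W'$, preserving both summands, and write $u=(z,w)$. Let $U$ be a bounded, invariant, relatively open subset of $\oD\times W$ containing $\oD\times\{0\}$. Let $\Phi:\oD\times W\to W$ be continuous and equivariant, and suppose that:

{\rm(a)} $\Phi(\lambda,z,w)=(d(\lambda)z,w)$ near $\oD\times\{0\}$, where $d:\oD\to\C$ has no zeros on $\partial\D$ and $\deg(d,\D)\ne0$;

{\rm(b)} if $(\lambda,u)\in U$ is a zero of $\Phi$ with $u\ne0$, then $\lambda\in\D$ and $u$ is not a fixed point of the action.

\noindent Then $\Phi$ has a zero in $\overline U\setminus U$.
\end{lemma}

\begin{proof}
Suppose not. Then $Z=\Phi^{-1}(0)\cap U$ is compact. Choose $\varepsilon>0$ so that all points with $|z|\le\varepsilon$ and $\|w\|\le\varepsilon$ lie in $U$ and satisfy the formula in (a). For real $c\ge0$ put $\Phi_c(\lambda,w)=\Phi(\lambda,c,w)$ and
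\[
U_c=\{(\lambda,w)\in\D\times W':(\lambda,c,w)\in U\},\qquad U'_c=U_c\cap\{\|w\|>\varepsilon\}.
\]
These sets are open in $\R^2\times W'$, which has the same dimension as $W$.

By (b), the zeros of the family $\Phi_c|_{U_c}$, $c\ge\varepsilon$, form the compact set $Z\cap\{z\in[\varepsilon,\infty)\}$. Since $U_c$ is empty for large $c$, (A2) gives
\[
\deg(\Phi_\varepsilon,U_\varepsilon)=0.
\]
By (a) and (b), the zeros of the family $\Phi_c|_{U'_c}$, $0\le c\le\varepsilon$, form the compact set $Z\cap\{z\in[0,\varepsilon],\ \|w\|\ge\varepsilon\}$. At $c=0$ the domain is invariant and the map is equivariant, and by (b) none of its zeros is fixed. So (A2) and Lemma \ref{vanish} give
\[
\deg(\Phi_\varepsilon,U'_\varepsilon)=\deg(\Phi_0,U'_0)=0.
\]
The remaining zeros of $\Phi_\varepsilon$ in $U_\varepsilon$ lie in $\D\times\{\|w\|<\varepsilon\}$, where $\Phi_\varepsilon=(\varepsilon d)\times\Id$. By (A1) and (A3),
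\[
\deg(d,\D)=\deg(\Phi_\varepsilon,U_\varepsilon)-\deg(\Phi_\varepsilon,U'_\varepsilon)=0,
\]
which contradicts (a).
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm}}

\begin{lemma}\label{boundary}
Let $s>r$, and let $\Omega$ be a bounded, invariant, relatively open subset of $\oD\times\fW$ with
\[
\oD\times\{\|u\|<s\}\subset\Omega\subset\oD\times\{\|u\|\le R\}.
\]
Then $\overline\Omega\setminus\Omega$ contains a solution of \eqref{periodic}.
\end{lemma}

\begin{proof}
If $l\beta_->\max_I|A(\alpha)|$, then $d_l$ has no zeros in $\oD$, so $\mathfrak n_l=0$. By Lemma \ref{crossing}, there is therefore a largest $k\ge1$ with $\mathfrak n_k\ne0$. Let $m$ be a positive multiple of $k$, and let $W$ consist of the $2\pi/k$-periodic trigonometric polynomials in $\fW$ of degree at most $m$. Fourier coefficients give an identification
\[
W=V^H\oplus V_k\oplus V_{2k}\oplus\dots\oplus V_m.
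\]
Both $L(\lambda)$ and $P_mF(\alpha,\cdot)$ map $W$ into itself, and $L(\lambda)$ is block diagonal with blocks $\Delta_l(\lambda)$. Choose a complex basis of $V_k$, which is non-zero since $\mathfrak n_k\neq0$. Let $z$ be the first coordinate of $u_k$, let $w$ collect all other coordinates of $u$, and put
\[
T(\lambda)(z,w)=(d_k(\lambda)z,w).
\]

For $\lambda\in\partial\D$ set $Q(\lambda)=T(\lambda)L(\lambda)^{-1}$. Its block on $V_k$ has determinant $1$. Its block on $V_l$, $l>k$, has determinant $1/d_l$, with winding number $-\mathfrak n_l=0$ by (A5). Hence these blocks extend continuously to $\oD$ as invertible complex-linear maps. Using (P1), extend the block on $V^H$ as $-(A(\alpha)|_{V^H})^{-1}$. We obtain invertible equivariant operators $Q(\lambda)$, $\lambda\in\oD$, such that
\begin{equation}\label{TQL}
T(\lambda)u=Q(\lambda)L(\lambda)u\qquad\text{if $\lambda\in\partial\D$ or $u$ is constant.}
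\end{equation}

Take a continuous function $\rho:\R_+\to[0,1]$ that vanishes on a neighborhood of $[0,r]$ and equals $1$ on $[s,\infty)$. With $\rho=\rho(\|u\|)$, define the equivariant map
\begin{equation}\label{field}
\Phi(\lambda,u)=(1-\rho)\,T(\lambda)u+\rho\,Q(\lambda)\bigl(L(\lambda)u-P_mF(\alpha,u)\bigr).
\end{equation}
We apply Lemma \ref{slice} with $U=\Omega\cap(\oD\times W)$. Condition (a) holds with $d=d_k$. To check (b), let $(\lambda,u)\in U$ be a zero of $\Phi$ such that $\lambda\in\partial\D$ or $u$ is constant. By \eqref{TQL}, $L(\lambda)u=P_mv$ with $v=\rho F(\alpha,u)$. Since $\|u\|\le R$, and $\rho=0$ unless $\|u\|>r$, (P4) gives $\|v\|\le N(\alpha)\|u\|$. Lemma \ref{apriori} yields $u=0$, as required.

Thus $\Phi$ has a zero in $\overline U\setminus U\subset\overline\Omega\setminus\Omega$. There $\rho=1$, so this zero solves \eqref{galerkin}. The set $\overline\Omega\setminus\Omega$ is closed and bounded. By Subsection \ref{reform}, as $m\to\infty$ a subsequence of these zeros converges to a solution of \eqref{periodic} in this set.
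\end{proof}

Connectedness comes from the following classical statement. Part (i) is the separation lemma in \cite[\S47.II]{Kur}. Part (ii) is a known refinement (cf.\ \cite{Al}), which we prove in the Appendix. For a branch in the sense of Definition \ref{branch} with $0<r<R<\infty$, part (i) is enough.

\begin{lemma}\label{separation}
Let $S_0$ and $S_1$ be disjoint closed subsets of a compact Hausdorff space $S$. Suppose that $S$ is not a disjoint union of compact sets $K_0\supset S_0$ and $K_1\supset S_1$. Then:

{\rm(i)} some compact connected set $K\subset S$ meets both $S_0$ and $S_1$;

{\rm(ii)} one can choose $K$ so that $K\setminus(S_0\cup S_1)$ is connected.
\end{lemma}

Let $S$ be the set of solutions of \eqref{periodic} in $\oD\times\fW$ with $r\le\|u\|\le R$. By (P4) and Lemma \ref{apriori} with $v=F(\alpha,u)$, it contains no constant solution other than $u=0$. By Subsection \ref{reform}, it is closed and its closed bounded subsets are compact. If $R=\infty$, compactify $S$ by one point, to which we assign amplitude $\infty$. In either case $S$ is now compact. Let $S_0$ and $S_1$ be its subsets of amplitude $r$ and $R$.

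Suppose that $S$ is a disjoint union of compact sets $K_0\supset S_0$ and $K_1\supset S_1$, possibly empty. The set $K_0$ is invariant, since orbits of $S^1$ are connected. Hence
\[
K_0\cup\bigl(\oD\times\{\|u\|\le r\}\bigr)
\]
is closed, bounded, invariant and disjoint from $K_1$. Let $\Omega$ be its open $\delta$-neighborhood in $\oD\times\fW$. For small $\delta>0$, the closure $\overline\Omega$ misses $K_1$ and lies in $\{\|u\|<R\}$. Lemma \ref{boundary}, with $s=r+\delta$, gives a solution in $\overline\Omega\setminus\Omega$. This solution belongs to $S$ but to neither $K_0$ nor $K_1$, a contradiction.

So Lemma \ref{separation} provides a set $K$. The amplitude is continuous on $K$ and therefore takes all values in $[r,R]$. Consequently $K\setminus(S_0\cup S_1)$ is a connected set of solutions whose amplitudes fill $(r,R)$. Its closure $\cB$ in $\oD\times\fW$ is connected and lies in $S$. Since closed bounded subsets of $S$ are compact, $\cB$ contains a solution of amplitude $r$. For the same reason, if $R<\infty$, it is compact and contains a solution of amplitude $R$. \qed

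\begin{remark}
Conditions (P2) and (P3)(ii) can be replaced by the assumption that $\mathfrak n_l\ne0$ for some $l\ge1$. One omits Lemma \ref{crossing} and uses $V_l$ in place of $V_1$ in Subsection \ref{reform}.
\end{remark}

\section{Examples}\label{examples}

The two examples concern the two points made in Remark \ref{hyp}. In both, $V=\R^2$, the group $\Gamma$ is trivial and $I=[-1,1]$.

\subsection{Example 1}

The Van der Pol system $\dot x_1=x_2$, $\dot x_2=-x_1+\alpha x_2-x_1^2x_2$ is treated in \cite[Section 5.1]{HBR}. The eigenvalues of its linear part are non-real and have modulus $1$ and real part $\alpha/2$. So (P1) holds, and (P2) holds with $\cP=I\times[0,2]\times[0,2]$, $\mathfrak t_-=0$ and $\mathfrak t_+=1$. For $\beta>0$, the function $d_l=1-l^2\beta^2-il\alpha\beta$ vanishes only at $(0,1/l)$. Hence (P3) holds for the interior $\D$ of any closed topological disk in $I\times(0,\infty)$ that contains $(0,1)$ and whose boundary avoids all these points. Since $|f|\le|x|^3$, (P4) holds with $r=0$ and $N=R^2$. Theorem \ref{thm} connects the equilibrium to solutions of any amplitude
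\[
R<\Big(\sqrt2\,\sup_{\partial\D}M\Big)^{-1/2}.
\]
For the same $\D$, this bound is $\pi^{1/4}\approx1.33$ times the one given by the theorem of \cite{HBR}.

\subsection{Example 2}

Let $f=0$, let $A$ be a constant matrix with eigenvalues $1\pm i$, and let
\[
\cP=\{(\alpha,\tau,\beta):\ |\alpha|\le1,\ \ 0\le\tau\le(3+\alpha)/4,\ \ 0\le\beta\le2\}.
\]
The only zero of $\Lambda$ in $\cP$ is $(1,1,1)$, which lies on an edge of $\cP_+$. So (P2) would hold if the closure were omitted from (ii). There are no eigenvalues on the imaginary axis, so the other hypotheses hold with $N=0$ and a small disk $\D$ about $(0,1)$. Yet \eqref{system} has no non-zero periodic solution. Roots on the edges must therefore be excluded.

\section{Appendix}

We deduce part (ii) of Lemma \ref{separation} from part (i). The intersection of a chain of compact connected sets that meet $S_0$ and $S_1$ is again such a set. By Zorn's lemma there is a minimal one, $K$.

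Suppose that $K\setminus(S_0\cup S_1)$ is a disjoint union of non-empty relatively open sets $O$ and $O'$. By minimality and part (i), there are partitions into compact sets
\[
K\setminus O=K_0\sqcup K_1,\qquad K\setminus O'=K_0'\sqcup K_1',\qquad K\cap S_i\subset K_i\cap K_i'\quad(i=0,1).
\]
The sets $K\setminus O$ and $K\setminus O'$ cover $K$ and have only points of $S_0\cup S_1$ in common. Hence $K_0\cup K_0'$ and $K_1\cup K_1'$ are disjoint non-empty compact sets that cover $K$. This contradicts the connectedness of $K$. \qed

\begin{thebibliography}{99}

\bibitem{Al} J.~C. Alexander. A primer on connectivity. In \emph{Fixed Point Theory}, Lecture Notes in Math. 886. Springer, 1981.

\bibitem{AY} J.~C. Alexander and J.~A. Yorke. Global bifurcations of periodic orbits. \emph{Amer. J. Math.}, 100:263--292, 1978.

\bibitem{AED} Z.~Balanov, W.~Krawcewicz, and H.~Steinlein. \emph{Applied Equivariant Degree}. AIMS, 2006.

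\bibitem{CMY} S.-N. Chow, J.~Mallet-Paret, and J.~A. Yorke. Global Hopf bifurcation from a multiple eigenvalue. \emph{Nonlinear Anal.}, 2:753--763, 1978.

\bibitem{Dei} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{Dold} A.~Dold. \emph{Lectures on Algebraic Topology}. Springer, 1972.

\bibitem{DGJM} G.~Dylawerski, K.~G\c{e}ba, J.~Jodel, and W.~Marzantowicz. An $S^1$-equivariant degree and the Fuller index. \emph{Ann. Polon. Math.}, 52:243--280, 1991.

\bibitem{Gh} Z.~Ghanem. The complex spectral flow: spectral conditions for two-parameter equivariant bifurcation guarantees. arXiv:2606.05428, 2026.

\bibitem{Gro} W.~Gromes. Ein einfacher Beweis des Satzes von Borsuk. \emph{Math. Z.}, 178:399--400, 1981.

\bibitem{HBKR} E.~Hooton, Z.~Balanov, W.~Krawcewicz, and D.~Rachinskii. Sliding Hopf bifurcation in interval systems. arXiv:1507.08596, 2015.

\bibitem{HBR} E.~Hooton, Z.~Balanov, and D.~Rachinskii. Guaranteed estimates for the length of branches of periodic orbits for equivariant Hopf bifurcation. arXiv:2002.03457, 2020.

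\bibitem{Ize} J.~Ize. Obstruction theory and multiparameter Hopf bifurcation. \emph{Trans. Amer. Math. Soc.}, 289:757--792, 1985.

\bibitem{IMV} J.~Ize, I.~Massab\`o, and A.~Vignoli. Degree theory for equivariant maps.~I. \emph{Trans. Amer. Math. Soc.}, 315:433--510, 1989.

\bibitem{IV} J.~Ize and A.~Vignoli. \emph{Equivariant Degree Theory}. De Gruyter, 2003.

\bibitem{KK} V.~S. Kozyakin and M.~A. Krasnosel'skii. The method of parameter functionalization in the Hopf bifurcation problem. \emph{Nonlinear Anal.}, 11:149--161, 1987.

\bibitem{KR} A.~M. Krasnosel'skii and D.~I. Rachinskii. Existence of continua of cycles in Hamiltonian control systems. \emph{Autom. Remote Control}, 62:227--235, 2001.

\bibitem{Kur} K.~Kuratowski. \emph{Topology, Vol.~II}. Academic Press, 1968.

\bibitem{Nir} L.~Nirenberg. Comments on nonlinear problems. \emph{Le Matematiche}, 36:109--119, 1981.

\bibitem{Rab} P.~H. Rabinowitz. Some global results for nonlinear eigenvalue problems. \emph{J. Funct. Anal.}, 7:487--513, 1971.

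\end{thebibliography}

\end{document}
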